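\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\head}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}\nopagebreak}

\begin{document}

\begin{center}
{\Large \textbf{On maximal initial data for consistency \\ of determinants on cubic lattices}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}

For every $N$ we find how many arbitrary functions of one variable enter the solutions in general position of the $N\times N$ determinant equation imposed on all coordinate planes of $\Z^3$. The number is $N^2-1$ for $N\ne3$ and $9$ for $N=3$. Mokhov's consistency theorem, which uses bent squares, provides $3(N-1)$ functions. We give explicit consistent initial data on the maximal number of lattice lines, and we find this number for every choice of bending directions.

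\head{Introduction}

Let $u:\Z^2\to\C$ be a scalar field on the square lattice. An equation relating the values of $u$ at the four corners of each cell is {\it consistent on the cubic lattice} if generic values on the three axes of $\Z^3$ extend to a field that satisfies the equation on every coordinate plane. This test of integrability was introduced in [1]--[3] and led to the classification [4]. It is passed by the case $N=2$ of the equation
\begin{equation}\label{det}
\det\,(u_{i+\alpha,\,j+\beta})_{0\le\alpha,\beta\le N-1}=0,\qquad i,j\in\Z .
\end{equation}

The case $N>2$ was studied by Mokhov [5]--[7]. Here the natural initial data in $\Z^3$ occupy $3(N-1)^2$ lines, and he observed that generic data of this kind have no extension. His main theorem says that consistency is restored if (\ref{det}) is also imposed on squares bent at a right angle. The initial data then shrink to $3(N-1)$ lines and finitely many points. For $N=3$, six lines remain out of twelve.

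This leaves open how many lines of data the equation can really carry. We answer this question for all $N$. If squares are bent in only two of the three directions, then (\ref{det}) is consistent for generic data on $N^2-1$ lines, and Mokhov's solutions form a subfamily of the solutions so obtained. Our main result is that this number cannot be increased, even if no bent squares are used. The only exception is $N=3$, where the maximum is nine.

Related arrays occur in other settings. Integer arrays whose sections satisfy (\ref{det}) with $N=3$, together with further conditions, are classified in [8]. Ideals generated by minors of slices of a tensor are studied in algebraic statistics; see [9] for $2\times2$ minors and [10] for some families of higher minors. Bounds on a tensor in terms of the ranks of its slices appear in [11] and [12]. In particular, the inequality of [11] bounds each dimension of a concise tensor by the product of the maximal ranks in the other two directions. In our problem, bounds of this kind give only the trivial count $3(N-1)^2$. We need sharp bounds for sums over two and three directions, and for nonlinear families of slices.

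\head{Relations on elementary $N\times N$ squares \\ and consistency conditions}

Throughout, $N\ge3$, $r=N-1$ and $I=\{0,\dots,r-1\}$. A {\it plane} is a subset of $\Z^3$ on which one coordinate is fixed. A {\it line of type} $\ell$ is a lattice line parallel to the $\ell$-th axis. We identify a plane with the matrix, and a line with the vector, of the values of the field on it.

An {\it elementary $N\times N$ square} consists of $N$ parallel segments of $N$ points, each obtained from the preceding one by a unit step across the segments. It is {\it flat} if all the steps are equal. It is {\it bent along a line of type} $\ell$ if the segments have type $\ell$ and the steps turn once through a right angle. For $D\subset\{1,2,3\}$, let $E_D$ be the system requiring the determinant to vanish on all flat squares and on all squares bent along lines of the types $\ell\in D$. Thus $E_\varnothing$ is the original consistency problem, and $E_{\{1,2,3\}}$ is Mokhov's modification of it.

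We need a precise notion of general position. A field is {\it regular} if all $r\times r$ minors of all its planes are nonzero. Generic solutions of (\ref{det}) on $\Z^2$ have this property, and so do Mokhov's solutions on $\Z^3$. Initial data are {\it generic} if they avoid a countable union of algebraic hypersurfaces.

\medskip
{\bf Theorem 1}. {\it {\rm(a)} Generic data on the $N^2-1$ lines formed by the points
$$
(i,j,k),\ \ i,j\in I,\ k\in\Z;\qquad (i,j,0),\ \ i\in I\ \text{ or }\ j\in I,
$$
extend to a unique regular solution of $E_{\{1,2\}}$.

{\rm(b)} Consider the $6N-9$ lines whose two fixed coordinates lie in $I$, at least one of them being zero. Generic data on these lines extend to a regular solution of $E_\varnothing$.}
\medskip

Let $V_D(m)$ be the quasi-affine variety of regular solutions of $E_D$ on the cube $\{0,\dots,m-1\}^3$.

\medskip
{\bf Theorem 2}. {\it For every $N\ge3$ we have $\dim V_D(m)=\kappa m+O(1)$ as $m\to\infty$, where
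$$
\kappa=\begin{cases}
3(N-1) & \text{if } D=\{1,2,3\},\\
9 & \text{if } D=\varnothing \text{ and } N=3,\\
N^2-1 & \text{in all other cases.}
\end{cases}
$$
In particular, if generic data on some $\nu$ lines extend to a regular solution of $E_D$, then $\nu\le\kappa$.}
\medskip

The last assertion follows from the first, because $\nu$ lines meet a suitably placed large cube in $\nu m-O(1)$ points. So the data of Theorem 1(a) are maximal for the unbent problem when $N\ge4$, and those of Theorem 1(b) are maximal when $N=3$. For $N=2$, the number $N^2-1$ counts the three axes of the classical problem.

Regularity cannot be weakened to a condition on contiguous minors alone. Indeed, take $r$ unrelated planar solutions $f^{(0)},\dots,f^{(r-1)}$ and repeat them periodically, with arbitrary factors:
$u_{ijk}=\lambda_kf^{(k\bmod r)}_{ij}$. These degenerate solutions of $E_\varnothing$ generically have nonzero contiguous $r\times r$ minors, and they contain $2r^2+1$ arbitrary functions.

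\head{Consistent initial data}

As in [6], we work with linear relations among parallel lines.

\medskip
{\bf Lemma 1}. {\it Let $u$ be a regular solution of $E_D$ on $\Z^3$, or on a cube with $m\ge2N$.

{\rm(a)} Every plane has rank $r$.

{\rm(b)} If $\ell\in D$, then the lines of type $\ell$ span a space of dimension $r$.

{\rm(c)} For any $r$-element sets of indices $J$ and $K$, the $r^2$ lines $(u_{ijk})_i$ with $j\in J$, $k\in K$ span all lines of type $1$. The same holds for the other types.}
\medskip

{\it Proof.} Let $L_1,\dots,L_r$ be parallel lines of one plane. Let $L$ be a line of the same type such that every $N$ consecutive positions of these $N$ lines give a zero determinant. Subtract from $L$ the combination of $L_1,\dots,L_r$ that agrees with it at $r$ consecutive positions. By regularity the difference vanishes at the next position on either side, and hence everywhere. So $L$ lies in the span of $L_1,\dots,L_r$.

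Applying this to consecutive lines of a plane gives (a). For (b), let $L$ lie in an adjacent parallel plane, and let $L_1,\dots,L_r$ be consecutive lines ending at the neighbour of $L$. These lines carry bent squares, so the lines of type $\ell$ in adjacent planes have the same span. For (c), apply (a) first in the planes with $k$ fixed and then in those with $j$ fixed. $\square$

\medskip
{\it Proof of Theorem 1.} (a) From the data, form the matrices $U_k=(u_{ijk})_{i,j\in I}$, the rows $a_i=(u_{ij0})_{j\in I}$ and the columns $b_j=(u_{ij0})_{i\in I}$. Put
\begin{equation}\label{train}
u_{ijk}=a_i\,U_0^{-1}U_kU_0^{-1}\,b_j .
\end{equation}
This is the cross decomposition of a tensor train, cf.\ [13]. For $i,j\in I$, the vectors $a_iU_0^{-1}$ and $U_0^{-1}b_j$ are standard basis vectors, so (\ref{train}) reproduces the data. The lines of type 1 span a space of dimension $r$, and so do those of type 2. Every flat square consists of segments of one of these types. Hence $E_{\{1,2\}}$ holds.

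Up to a power of $\det U_0$, an $r\times r$ minor with $k$ fixed equals $\det(a_i)\det U_k\det(b_j)$, with $i$ and $j$ running over the chosen rows and columns. A minor with $j$ fixed equals $\det(a_i)\det(U_kU_0^{-1}b_j)_k$ up to such a power, and the case of fixed $i$ is symmetric. None of these functions of the data vanishes identically, so (\ref{train}) is regular for generic data.

Conversely, take a regular solution with these data. By Lemma 1(b), each line $w$ of type 1 satisfies $w_i=a_iU_0^{-1}(w_{i'})_{i'\in I}$. This relation and its analogue for type 2 force (\ref{train}).

(b) On each of the three planes through the origin, the data fill two bands of width $r$. They extend to a matrix of rank $r$ with nonzero $r\times r$ minors, as in (\ref{train}) with $k=0$. Now put
$$
u_{ijk}=\frac{u_{000}\,u_{ij0}\,u_{i0k}\,u_{0jk}}{u_{i00}\,u_{0j0}\,u_{00k}} .
$$
This agrees with the field already defined on the three planes. Every other plane is obtained from the parallel plane through the origin by multiplying rows and columns by factors that are generically nonzero. So $u$ is a regular solution of $E_\varnothing$. $\square$

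\medskip
If in (\ref{train}) all $U_k$ are linear combinations of $U_0,\dots,U_{r-1}$, then the lines of type 3 also span a space of dimension $r$. This gives the solutions of $E_{\{1,2,3\}}$. They depend on $3r$ arbitrary functions and, by the same formulas for the minors, are generically regular. Restricting these three families to a cube proves $\dim V_D(m)\ge\kappa m-O(1)$ in all cases.

\head{Regular solutions and trilinear forms}

Let $T$ be a trilinear form on a product $A\times B\times C$ of finite-dimensional complex vector spaces. It is {\it concise} if $T(a,\cdot,\cdot)=0$ implies $a=0$, and likewise for the other two arguments. The {\it rank} of a vector $a\in A$ is the rank of the bilinear form $T(a,\cdot,\cdot)$, and similarly in $B$ and $C$. The upper bounds in Theorem 2 rest on the following statement.

\medskip
{\bf Theorem 3}. {\it Let $T$ be concise. Let $X\subset A$, $Y\subset B$, $Z\subset C$ be irreducible closed algebraic cones, of dimensions $x,y,z$, that span $A,B,C$. Suppose that a generic point of each cone has rank $r\ge2$. Then
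\begin{equation}\label{two}
x+y\le r^2+r,
\end{equation}
and if $r\ge3$, then
\begin{equation}\label{three}
x+y+z\le r^2+2r .
\end{equation}}

Theorem 3 is proved in the next two sections.

\medskip
{\it Proof of Theorem 2.} Only the upper bound remains. Regard $u\in V_D(m)$ as a trilinear form on three copies of $\C^m$, and factor out its kernel in each argument. We obtain
$$
u_{ijk}=T(a_i,b_j,c_k),
$$
where $T$ is concise and the vectors $a_i$, $b_j$, $c_k$ span $A$, $B$, $C$. By Lemma 1, these vectors have rank $r$ and the three spaces have dimension at most $r^2$. Moreover, by Lemma 1(c),
\begin{equation}\label{conc}
T(a,b_j,c_k)=0\ \text{ for all } j\in J,\ k\in K\quad\Longrightarrow\quad a=0
\end{equation}
whenever $|J|=|K|=r$, and likewise for the other arguments.

Fix $T$. In each of the three spaces, the vectors of rank at most $r$ form a cone given by equations of degree $N$. By B\'ezout's inequality it has at most $\mu=N^{r^2}$ irreducible components. Assign each of the $3m$ vectors to a component containing it. Call a component {\it large} if it receives at least $r$ vectors. For $m\ge r\mu$ there are large components in each space, and fewer than $3r\mu$ vectors are assigned to the other components.

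Let $X,Y,Z$ be large components of greatest dimension in $A,B,C$, and restrict $T$ to their spans. The restriction is concise by (\ref{conc}). A generic point of each cone still has rank $r$, because $u$ is regular. So Theorem 3 applies, and we claim that $x+y+z\le\kappa$.

If $D=\{1,2,3\}$, then $x,y,z\le r$ by Lemma 1(b). If $D$ is nonempty, say $3\in D$, then $z\le r$ and (\ref{two}) gives $x+y+z\le r^2+2r=N^2-1$. If $D=\varnothing$ and $N=3$, adding the three inequalities of the form (\ref{two}) gives $x+y+z\le9$. In the remaining case we use (\ref{three}).

Thus, for fixed $T$, the tuples $(a_i,b_j,c_k)$ arising from regular solutions lie in finitely many products of components, each of dimension at most $\kappa m+3r^3\mu$. The form $T$ depends on at most $r^6$ parameters. Hence $\dim V_D(m)\le\kappa m+O(1)$. $\square$

\head{The bound for two directions}

We keep the hypotheses of Theorem 3 and write $n=r-1$ and $w_+=\max(w,0)$. From now on the letters $a$, $b$, $c$, with or without indices, denote points of $X$, $Y$, $Z$. Every finite collection of them is generic in the corresponding product of cones. This product is irreducible, so the dimensions considered below do not depend on the points or on the order in which they are chosen. All definitions and lemmas will also be used with the three cones permuted.

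Let $B_a\subset B$ and $C_a\subset C$ be the two kernels of $T(a,\cdot,\cdot)$. Define $A_b,C_b$ and $A_c,B_c$ in the same way. All six subspaces have codimension $r$. The tangent space $X'$ to $X$ at $a$ satisfies
\begin{equation}\label{tan}
T(X',B_a,C_a)=0 .
\end{equation}
This relation is classical in the theory of matrices of bounded rank [14], [15]. To obtain it, move $a$ along a curve $a(\varepsilon)$ in $X$, choose $\gamma(\varepsilon)\in C_{a(\varepsilon)}$, and differentiate $T(a(\varepsilon),\beta,\gamma(\varepsilon))=0$ with $\beta\in B_a$ fixed.

For a subspace $F\subset A$, and points $b,c$ chosen after $F$, put
$$
\rho_Y(F)=\dim F-\dim(F\cap A_b),\qquad \rho_Z(F)=\dim F-\dim(F\cap A_c).
$$
These are the ranks of $T(\cdot,b,\cdot)$ and $T(\cdot,\cdot,c)$ with the first argument restricted to $F$. They are nondecreasing in $F$ and at most $r$. They are positive when $F\ne0$, since $T$ is concise and the cones span. The first lemma is a version of the inequality of [11].

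\medskip
{\bf Lemma 2}. {\it We have $\rho_Y(F\cap A_{c_1}\cap\dots\cap A_{c_l})\le(\rho_Y(F)-l)_+$. In particular, this intersection is zero for $l\ge\rho_Y(F)$, and $\dim F\le\rho_Y(F)\rho_Z(F)$.}
\medskip

{\it Proof.} It suffices to treat $l=1$ and $F\ne0$. The subspace $T(F,b,\cdot)\subset C^*$ has dimension $\rho_Y(F)>0$. Not all of its elements vanish at $c_1$, because $Z$ spans $C$. But those that come from $F\cap A_{c_1}$ do vanish there. $\square$

\medskip
Put
$$
d_l=\codim(A_{c_1}\cap\dots\cap A_{c_l})+\codim(B_{c_1}\cap\dots\cap B_{c_l}).
$$
Then $d_1=2r$, the increments of $d_l$ are nonincreasing, and $d_r=\dim A+\dim B$ by Lemma 2.

\medskip
{\bf Lemma 3}. {\it Let $l\ge2$. Suppose that for generic $c_1,\dots,c_l$ the cone $Z$ contains a combination $\sum\lambda_kc_k$ with all $\lambda_k\ne0$. Then $d_{l'}\le(l'+1)r$ for all $l'\ge l$. In particular, if $Z=C$, then $\rho_Z(A_c)+\rho_Z(B_c)\le r$.}
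\medskip

{\it Proof.} The form $\sum\lambda_kT(\cdot,\cdot,c_k)$ has rank at most $r$. It is the pullback of a perfect pairing between the $lr$-dimensional spaces $\bigoplus A/A_{c_k}$ and $\bigoplus B/B_{c_k}$. By Sylvester's inequality its rank is at least $d_l-lr$. So $d_l\le(l+1)r$. Since $d_1=2r$, the increment $d_l-d_{l-1}$ and all later ones are at most $r$. The last assertion is the case $l=2$. $\square$

\medskip
We now measure how the tangent space is cut down by successive kernels. Put
$$
X(j,k)=X'\cap A_{b_1}\cap\dots\cap A_{b_j}\cap A_{c_1}\cap\dots\cap A_{c_k},
$$
$$
x^Z_i=\rho_Z(X(1,i-1)),\qquad x^Y_i=\rho_Y(X(i-1,1)),\qquad i\ge1 .
$$
The superscript names the cone whose points are added one at a time, while one point of the remaining cone is held fixed. The sequences $y^X,y^Z,z^X,z^Y$ are defined in the same way. Finally, put $t_X=\codim(A_b+A_c)$, and define $t_Y,t_Z$ similarly. We have $1\le t_X\le r$, since the nonzero functional $T(\cdot,b,c)$ vanishes on $A_b+A_c$.

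\medskip
{\bf Lemma 4}. {\it {\rm(a)} The sequence $x^Z_i$ is nonincreasing and vanishes for $i>r$. Also $x^Z_1\le r-t_X\le n$.

{\rm(b)} $x-r\le\min(x^Y_1,x^Z_1)+\sum_{i\ge2}x^Z_i$.

{\rm(c)} If $l\ge1$ and $M\ge x^Z_{l+1}$, then $\sum_{i>l}x^Z_i\le\sum_{j=2}^{M+1}(x^Y_j-l+1)_+$.

{\rm(d)} $x^Z_i+y^Z_j\le n$ whenever $i+j\ge t_Z+2$.}
\medskip

{\it Proof.} (a) Use the monotonicity of $\rho_Z$, Lemma 2, and $\rho_Z(A_b)=r-t_X$. It follows also that $\dim X(1,l)=\sum_{i>l}x^Z_i$.

(b) Both $X(1,0)$ and $X(0,1)$ have dimension at least $x-r$. Their dimensions exceed that of $X(1,1)$ by $x^Z_1$ and $x^Y_1$ respectively.

(c) Since $\rho_Z(X(1,l))\le M$, Lemma 2 gives $X(M+1,l)=0$. By the same lemma,
$$
\dim X(j-1,l)-\dim X(j,l)=\rho_Y(X(j-1,l))\le(x^Y_j-l+1)_+ .
$$
Sum over $j=2,\dots,M+1$.

(d) By monotonicity we may assume $i+j=t_Z+2$. Fix $a$ and $b$, with tangent spaces $X'$ and $Y'$, and choose $c_0,\dots,c_{t_Z}$. The cone $Z$ is irreducible and spans $C$, so any $t_Z$ of these points form a basis modulo $C_a+C_b$. Hence
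$$
\sum_k\lambda_kc_k\in C_a+C_b\qquad\text{with all }\lambda_k\ne0 .
$$
Split $\{1,\dots,t_Z\}$ into sets $J$ and $K$ of sizes $i-1$ and $j-1$, and put
$$
F=X'\cap A_b\cap\bigcap_{k\in J}A_{c_k},\qquad G=Y'\cap B_a\cap\bigcap_{k\in K}B_{c_k}.
$$
By (\ref{tan}) and its analogue for $Y$, the space $T(F,G,\cdot)$ annihilates $C_a+C_b$. By construction it annihilates $c_k$ for $k\ge1$. Therefore $T(F,G,c_0)=0$.

The form $T(\cdot,\cdot,c_0)$ is a perfect pairing between the $r$-dimensional spaces $A/A_{c_0}$ and $B/B_{c_0}$. The images of $F$ and $G$ in these spaces are orthogonal and have dimensions $x^Z_i$ and $y^Z_j$. The class of $a$ is also orthogonal to $G$, since $G\subset B_a$. It does not lie in the image of $F$, since $T(F,b,c_0)=0$ and $T(a,b,c_0)\ne0$. Thus $x^Z_i+1+y^Z_j\le r$. $\square$

\medskip
{\it Proof of {\rm(\ref{two})}.} If $t_Z\le n$, Lemma 4 gives
$$
x+y-2r\le\sum_{i=1}^r(x^Z_i+y^Z_{r+1-i})\le rn,
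$$
which is (\ref{two}). If $t_Z=r$, then $C_a=C_b$ for generic pairs $(a,b)$. So $C_a$ does not depend on $a$, and it is zero by conciseness. Thus $\dim C=r$. Now Lemma 3 applies with $l=r$ and gives $\dim A+\dim B\le r^2+r$. $\square$

\head{The bound for three directions}

We prove (\ref{three}), so let $n\ge2$. If one of $x,y,z$ is at most $r$, then (\ref{three}) follows from (\ref{two}). We therefore assume $x,y,z>r$. By Lemma 4(b), the first terms of all six sequences are then positive. Put
$$
\Delta=x+y+z-r^2-2r=(x-r)+(y-r)+(z-r)-n(n+1).
$$
We must show that $\Delta\le0$. The plan is to cut the sequences into pieces that can be matched in pairs by Lemma 4(d).

Relabel the cones so that $\sigma=\max(z^X_1,z^Y_1)$ is the smallest of the three such maxima, and so that $\sigma=z^Y_1$. Put
$$
q=r-\max(x^Y_1,x^Z_1),\qquad p=r-\max(y^X_1,y^Z_1),\qquad t=r-\sigma .
$$
Then $1\le p,q\le t\le n$. By Lemma 4(a) we have $q\ge t_X$, $p\ge t_Y$ and $t\ge t_Z$. So Lemma 4(d) yields
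\begin{align}
x^Z_i+y^Z_j&\le n\qquad\text{for } i+j\ge t+2,\label{XY}\\
x^Y_i+z^Y_j&\le n\qquad\text{for } i+j\ge p+2,\label{XZ}\\
y^X_i+z^X_j&\le n\qquad\text{for } i+j\ge q+2.\label{YZ}
\end{align}

Put $\xi=\min(x^Y_1,x^Z_1)$ and $\eta=\min(y^X_1,y^Z_1)$, and
$$
H=\sum_{i=2}^t(x^Z_i+y^Z_i),\quad P=\sum_{i>t}x^Z_i,\quad Q=\sum_{i>t}y^Z_i,\quad R=\sum_{j>p}z^Y_j .
$$
By Lemma 4(b),
\begin{equation}\label{sum}
\Delta+n(n+1)\le\xi+\eta+H+\Big(P+\sum_{j=1}^pz^Y_j\Big)+(Q+R).
\end{equation}
We estimate the last three terms in turn.

First, pairing $x^Z_i$ with $y^Z_{t+2-i}$ in (\ref{XY}) gives
\begin{equation}\label{H}
H\le n(t-1).
\end{equation}

Next, $P\le\sum_{j\ge2}(x^Y_j-t+1)_+$ by Lemma 4(c). For $j>p$, inequality (\ref{XZ}) gives $x^Y_j\le n-z^Y_1=t-1$, so these terms vanish. For $2\le j\le p$, it bounds the $j$-th term by $\sigma-z^Y_{p+2-j}$. Since $z^Y_1=\sigma$, we obtain
\begin{equation}\label{P}
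P+\sum_{j=1}^pz^Y_j\le p\sigma .
\end{equation}

Finally, put
$$
M=\max(y^Z_{t+1},\,z^Y_{p+1},\,q-1),\qquad s=(\sigma+1-p)_+,
$$
$$
e_j=(y^X_j-t+1)_+,\qquad f_j=(z^X_j-p+1)_+ .
$$
Since $y^X_j\le r-p$ and $z^X_j\le\sigma$, we have $e_j\le s$ and $f_j\le s$. Together with (\ref{YZ}), this shows that
\begin{equation}\label{ef}
e_i+f_j\le s\qquad\text{for } i+j\ge q+2 .
\end{equation}
Apply Lemma 4(c) to $Q$ and to $R$, and pair $e_j$ with $f_{M+3-j}$. This gives
\begin{equation}\label{QR}
Q+R\le\sum_{j=2}^{M+1}(e_j+f_j)\le sM .
\end{equation}

We also have
\begin{equation}\label{xi}
\xi\le n-M,\qquad \eta\le r-p .
\end{equation}
The first of these follows from (\ref{XY}) and (\ref{XZ}) with $i=1$, and from $\xi\le r-q$. Substituting (\ref{H}), (\ref{P}), (\ref{QR}) and (\ref{xi}) into (\ref{sum}), and using $t+\sigma=n+1$, we arrive at
\begin{equation}\label{main}
\Delta\le1-(n-p)(\sigma-1)+(s-1)M .
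\end{equation}
If $\Delta$ equals the right-hand side, then all the substituted estimates are equalities. There are four cases.

\medskip
{\it Case 1: $p>\sigma\ge2$.} Here $s=0$ and $p\le t\le n-1$, so (\ref{main}) gives $\Delta\le0$.

\medskip
{\it Case 2: $2\le p\le\sigma$.} We have $\sigma=r-t\le r-p$ and $q\le t=r-\sigma\le r-p$. Hence $M\le r-p$. Since $s-1=\sigma-p$, inequality (\ref{main}) gives
$$
\Delta\le\sigma-(p-1)(r-p)\le0 .
$$

{\it Case 3: $p=1$ and $\sigma\ge2$.} Here $s=\sigma$, and (\ref{main}) reads
$$
\Delta\le1-(n-1-M)(\sigma-1).
$$
Since $M\le n-\xi\le n-1$, we have $\Delta\le1$. Suppose $\Delta=1$. Then $M=n-1$, $\eta=n$ and $Q+R=\sigma M$. From $y^X_1=n$ and (\ref{YZ}) we get $z^X_{q+1}=0$. As $q\le t\le n-1=M$, it follows that $f_{M+1}=0$. Now use (\ref{ef}) with $i+j=M+2$. It gives $e_j+f_{M+2-j}\le\sigma$ for $2\le j\le M$, and $e_{M+1}\le\sigma-f_1\le\sigma-1$. Therefore $Q+R\le\sigma M-1$, a contradiction.

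\medskip
{\it Case 4: $\sigma=1$.} Here $t=n$ and $s\le1$, so $\Delta\le1$. Suppose $\Delta=1$. Then
$$
H=n(n-1),\qquad \xi=n-M,\qquad \eta=r-p,\qquad (s-1)M=0 .
$$
If $p=1$, then $\eta=n$. If $p\ge2$, then $M=0$ and $\xi=n$. In both cases $\xi+\eta>n$, and so
$$
\sum_{i=1}^n(x^Z_i+y^Z_i)\ge\xi+\eta+H>n^2 .
$$
If $t_Z$ were at most $n-1$, Lemma 4(d) with $i+j=n+1$ would bound this sum by $n^2$. Hence $t_Z=n$.

It follows that $C_a\cap C_b$ has codimension $r+1$ in $C$, and that $\rho_Y(C_a)=\rho_X(C_b)=1$. Lemma 2 then gives $\dim(C_a\cap C_b)\le1$. So $\dim C\le r+2$. Since $z>r$, either $Z=C$, or $\dim C=r+2$ and $Z$ is a hypersurface.

Suppose first that $Z=C$. The spaces $A_c$ and $B_c$ are nonzero, because $x,y>r$. By Lemma 2,
$$
x^Z_2\le\rho_Z(A_c\cap A_b)\le\rho_Z(A_c)-1,
$$
and similarly $y^Z_2\le\rho_Z(B_c)-1$. Lemma 3 now gives $x^Z_2+y^Z_2\le n-1$. Hence $H\le(n-1)^2<n(n-1)$, a contradiction.

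Suppose now that $\dim C=r+2$ and $z=r+1$. Then $\Delta=1$ means that $x+y=r^2+r$. The projective plane through three generic points of $\mathbb{P}Z$ contains a curve lying in $\mathbb{P}Z$. No side of the triangle formed by these points lies in $\mathbb{P}Z$. Otherwise $\mathbb{P}Z$ would contain its generic secant line, so $Z$ would be a hyperplane and would not span $C$. Thus the curve has a point outside the three sides, and Lemma 3 applies with $l=3$:
\begin{equation}\label{dl}
d_l\le(l+1)r\qquad\text{for } l\ge3 .
\end{equation}
Taking $l=r$ gives $\dim A+\dim B\le r^2+r=x+y$. Therefore $X=A$ and $Y=B$.

Since $Y=B$, Lemma 3 gives $\rho_Y(A_b)+\rho_Y(C_b)\le r$. Since $C_a\cap C_b\ne0$, Lemma 2 gives $\rho_Y(C_b)\ge2$. So $\rho_Y(A_b)\le r-2$. Let $r-2\le l\le r$ and $F=A_{c_1}\cap\dots\cap A_{c_l}$. Using Lemma 2 twice, we get $F\cap A_b=0$ and then
$$
\dim F=\rho_Y(F)\le r-l .
$$
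Since $X=A$, the same bound holds for $B_{c_1}\cap\dots\cap B_{c_l}$. Hence
$$
r^2+r=\dim A+\dim B\le d_l+2(r-l).
$$
For $r=3$, take $l=1$ to obtain $12\le10$. For $r\ge4$, take $l=r-1$ and use (\ref{dl}) to obtain $r^2+r\le r^2+2$. Both are false.

\medskip
So $\Delta\le0$ in every case. This completes the proof of Theorem 3, and with it the proof of Theorem 2. $\square$

\bigskip
\begin{center}
{\bf Bibliography}
\end{center}

\noindent [1] F.W. Nijhoff, A.J. Walker, {\it Glasgow Math. J.} {\bf 43A} (2001), 109--123.

\noindent [2] F.W. Nijhoff, {\it Phys. Lett. A} {\bf 297} (2002), 49--58.

\noindent [3] A.I. Bobenko, Yu.B. Suris, {\it Int. Math. Res. Notices} {\bf 11} (2002), 573--611.

\noindent [4] V.E. Adler, A.I. Bobenko, Yu.B. Suris, {\it Comm. Math. Phys.} {\bf 233} (2003), 513--543.

\noindent [5] O.I. Mokhov, {\it Russian Math. Surveys} {\bf 63}:6 (2008), 1146--1148; arXiv:0809.2032.

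\noindent [6] O.I. Mokhov, {\it Trudy Mat. Inst. Steklova} {\bf 266} (2009), 202--217; arXiv:0910.2044.

\noindent [7] O.I. Mokhov, {\it SIGMA} {\bf 7} (2011), 075; arXiv:1101.4355.

\noindent [8] O. Karpenkov, I. Short, M. van Son, A. Zabolotskii, arXiv:2601.21445.

\noindent [9] I. Swanson, A. Taylor, arXiv:1107.5604.

\noindent [10] O. Clarke, F. Mohammadi, J. Rauh, arXiv:1901.03059.

\noindent [11] J. Bri\"et, M. Christandl, I. Leigh, A. Shpilka, J. Zuiddam, {\it Discrete Analysis} (2025), no. 15; arXiv:2306.01718.

\noindent [12] T. Karam, arXiv:2207.08030.

\noindent [13] I. Oseledets, E. Tyrtyshnikov, {\it Linear Algebra Appl.} {\bf 432} (2010), 70--88.

\noindent [14] H. Flanders, {\it J. London Math. Soc.} {\bf 37} (1962), 10--16.

\noindent [15] D. Eisenbud, J. Harris, {\it Adv. Math.} {\bf 70} (1988), 135--155.

\end{document}
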